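# Elliptic-localized solutions of arbitrary order for the focusing mKdV equation: critical velocities and asymptotic behaviors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior, uniformly in space, of the Darboux transforms of every elliptic traveling wave of the focusing modified Korteweg–de Vries (mKdV) equation. The poles lie off the Lax spectrum, may have any orders, and may share velocities. The answer depends on the critical points of the velocity as a function of the spectral parameter, and we classify these completely. A dn-type wave has none. A cn-type wave has zero, one or two, according to its modulus. A regular pole of order $n$ splits into $n$ simple waves at logarithmic distances. A critical pole of odd order splits at half this rate. A critical pole of even order splits into pairs, which either open like $\log\log|t|$ or stay bound. All phase shifts are explicit.

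**Keywords:** mKdV equation, elliptic-localized solution, multiple pole, Darboux–Bäcklund transformation, asymptotic analysis.

## 1 Introduction

This paper concerns real solutions of
$$u_t+6u^2u_x+u_{xxx}=0 \tag{1}$$
that consist of solitons and breathers on an elliptic wave.

Chen and Pelinovsky [2] studied the general periodic traveling wave of (1) and its rogue waves. Following the work of Feng, Ling and Takahashi on the nonlinear Schrödinger (NLS) equation [3], Ling and Sun [1] expressed the multi elliptic-localized solutions on the cn and dn waves by theta functions. They obtained the asymptotics along the individual solitons and breathers and between them, and concluded that the collisions are elastic. Their analysis assumes simple poles off the Lax spectrum and distinct velocities.

Velocities and phase shifts on the cnoidal wave of the KdV equation were found in [4, 5]. Breathers on the non-symmetric waves of the defocusing mKdV equation were constructed in [6, 7], where a comprehensive study of the focusing case is described as open. Recent work includes elliptic tau functions for mKdV and related equations [8] and asymptotics for the Fokas–Lenells equation [9]. On the vanishing background, multiple poles split along logarithmic curves [10, 11], and Schiebold [12] proved this for NLS poles of every order. We know of no published counterpart for (1) on an elliptic wave.

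We improve the asymptotic theorems of [1] in three respects.

- We allow every elliptic traveling wave, poles of any order, and equal velocities. The error bound holds on the whole line.
- We find all critical points of the velocity. In [1] only its sign was studied.
- We show that the classical logarithmic law fails exactly at these points, and we determine the laws that replace it.

The Weierstrass form of the wave and the reduction to the Lamé equation are adapted from [6, 7]. The Darboux formula is classical [13, 14]. Viewing Darboux data as points of a Grassmannian goes back to Sato and Segal–Wilson [15]. Uniform control of the dressing through coalescing poles was developed on the vanishing background by Koch and Tataru [16].

### 1.1 Main results

Let $\Lambda$ be a lattice invariant under complex conjugation, with smallest positive period $L$ and Weierstrass functions $\wp,\zeta,\sigma$. Either $\Lambda$ is *rectangular*, generated by a real and an imaginary period, or it is *rhombic*, generated by $4K/\alpha$ and $(2K+2iK')/\alpha$ for some $\alpha>0$ and modulus $k\in(0,1)$. Put
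$$\theta(z)=\sigma(z)e^{-\zeta(L/2)z^2/L},\qquad I=-\frac{\theta'}{\theta},\qquad \Omega=2\wp',\qquad v=\frac{\operatorname{Re}\Omega}{\operatorname{Re}I}.$$

The nonconstant real elliptic traveling waves of (1) are
$$U_p(\xi)=-i\big[\zeta(\xi-p)-\zeta(\xi-\bar p)+\zeta(p-\bar p)\big],\qquad \xi=x+6e_0t,\quad e_0=\wp(p-\bar p), \tag{2}$$
where $p-\bar p\notin\Lambda$ (Appendix A). The wave $\alpha\operatorname{dn}(\alpha\xi,k)$ has a rectangular lattice. The wave $\alpha k\operatorname{cn}(\alpha\xi,k)$ has the rhombic lattice of modulus $k$.

We parametrize the spectral parameter by $\lambda=i\kappa$, where $\kappa^2=\wp(z)-e_0$ and $\operatorname{Re}\kappa>0$. The Bloch solutions of the Lax pair are determined by
$$\psi_p(z)=\frac{\theta(\xi-p+z)}{\theta(\xi-p)\,\theta(z)}\,e^{\Theta},\qquad \Theta=I(z)\xi-\Omega(z)t. \tag{3}$$
The Lax spectrum corresponds to $\operatorname{Re}I=0$.

A *datum* consists of:

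- points $z_1,\dots,z_N$, distinct modulo $\Lambda$, with $I_j:=\operatorname{Re}I(z_j)>0$;
- orders $n_j\ge1$;
- holomorphic germs $c_j$ at $z_j$ with $c_j(z_j)\ne0$.

Define
$$u=U_p+2\operatorname{Im}\partial_x\log\tau,\qquad \tau=\operatorname{Wr}_x\Big(\partial_z^m\big[\psi_p(z)-c_j(z)\psi_p(-z)\big]_{z=z_j}\Big)_{0\le m<n_j,\ 1\le j\le N}. \tag{4}$$
We always assume that the datum is *real*: the corresponding vector solutions of the Lax pair span a space closed under conjugation. Thus each $\kappa_j$ is real (a soliton) or belongs to a conjugate pair (a breather). Then $u$ is a smooth solution of (1), by Lemma 2. For simple poles on the cn and dn waves it is, up to sign, the solution of [1].

The pole $z_j$ has velocity $v_j=v(z_j)$ in the frame $(\xi,t)$. Set
$$g_j(z)=2\big[\Omega(z)-\Omega(z_j)-v_j\big(I(z)-I(z_j)\big)\big],$$
and let $r_j$ be its order of vanishing at $z_j$. Then $r_j>1$ exactly when $z_j$ is a critical point of $v$. We count critical points in $\{\operatorname{Re}I\neq0\}$, modulo $\Lambda$ and $z\mapsto-z$.

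With the complete elliptic integrals $K$ and $E$, let
$$\beta(k)=\frac{2E}{K}-1,\qquad \delta(k)=4(1-2k^2)\beta(k).$$
The equation $\delta=1$ has exactly two roots $k_1<k_2$. Standard tables give $k_1\approx0.56$ and $k_2\approx0.98$.

**Theorem 1.**

1. If $\Lambda$ is rectangular, $v$ has no critical point.
2. If $\Lambda$ is rhombic, every critical point is real modulo $\Lambda$ and has $r=2$. In particular, breathers are never critical. There is no critical point for $k\le k_1$, one for $k_1<k\le k_2$, and two for $k>k_2$.
3. The derivative $I'$ vanishes at some critical point if and only if $\beta<0$ and $3\beta^2+1=\delta$. This occurs for at least one $k\in(k_2,1)$.

Put $d_j=2$ if $r_j=2$ and $n_j$ is even, and $d_j=1$ otherwise. The *centers* of the pole $z_j$ are
$$\xi_{j,a}(t)=v_jt+\frac{\ell}{2I_j}\log|t|,\qquad a=0,d_j,\dots,n_j-d_j,\quad b=n_j-d_j-a,\quad \ell=\frac{a-b}{r_j}\in\mathbb Z. \tag{5}$$

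Fix the sign of $t$ and take $|t|$ large. The distinct functions among the centers are the *trajectories* $\Xi_1<\dots<\Xi_Q$. Let $J_q(t)$ be the interval of points whose nearest trajectory is $\Xi_q$. These intervals cover $\mathbb R$.

Let $a_{jq}$ and $b_{jq}$ be $d_j$ times the numbers of centers of $z_j$ strictly to the left and strictly to the right of $\Xi_q$. Set
$$Z_q=\sum_j(a_{jq}-b_{jq})z_j .$$
If $z_j$ has a center $\xi_{j,a}$ on $\Xi_q$, define
$$c_{jq}(z)=\gamma\,\big(t\,g_j(z)\big)^{\ell}c_j(z)\prod_{i=1}^N\left[\frac{\theta(z+z_i)}{\theta(z-z_i)}\right]^{a_{iq}-b_{iq}},\qquad \gamma=(-1)^{\lfloor b/r_j\rfloor}\frac{\lfloor b/r_j\rfloor!}{\lfloor a/r_j\rfloor!}. \tag{6}$$
This germ is holomorphic and nonzero at $z_j$.

Let $u_q$ be given by (4) on the wave $U_{p-Z_q}$, using only these poles, with orders $d_j$ and germs $c_{jq}$. The factor $t^\ell$ in (6) is treated as a parameter. Finally, measure the overlap of the trajectories by
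$$\varepsilon(t)=\max\big\{e^{-I_j|\Xi_q(t)-\xi_{j,a}(t)|}:\ \xi_{j,a}\ne\Xi_q\big\}.$$

**Theorem 2.** For every real datum, the data defining $u_q$ are real, and there is a constant $C$ such that
$$\max_q\ \sup_{\xi\in J_q(t)}|u-u_q|\le C\,\varepsilon(t)\,|\log\varepsilon(t)|^C\qquad(t\to\pm\infty).$$
If $Q=1$, then $u=u_1$.

The quantity $\varepsilon$ is a negative power of $|t|$ if some $n_j>d_j$, and is exponentially small otherwise.

The next result resolves the double poles that remain in $u_q$.

**Theorem 3.** Suppose that $\Xi_q$ carries only one center $\xi_{j,a}$, and that $d_j=2$. Put $\Delta=\xi-\Xi_q(t)$.

1. Suppose $\ell I'(z_j)\neq0$, and put $T=-\ell I'(z_j)\log|t|/I_j$. Let $u_q^\pm$ be the simple soliton with pole $z_j$ on the wave $U_{p-Z_q\mp z_j}$, with constant $\pm(T\theta(2z_j))^{\pm1}c_{jq}(z_j)$. Then
$$\sup_{\pm\Delta\ge0}|u_q-u_q^\pm|=O\!\left(\frac{\log\log|t|}{\log|t|}\right).$$
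The two solitons are located at $\Delta=\pm\frac{1}{2I_j}\log\log|t|+O(1)$.
2. Suppose $\ell I'(z_j)=0$. Then the pair stays bound:
$$|u_q-U_{p-Z_q\mp2z_j}|\le C(1+|\Delta|)e^{-2I_j|\Delta|}\qquad(\pm\Delta\ge0),$$
with $C$ independent of $t$.

A pole of order $n$ therefore obeys one of three laws.

| Pole | Splits into | Distance between neighbors |
|---|---|---|
| regular | $n$ simple waves | $I_j^{-1}\log\lvert t\rvert$ |
| critical, $n$ odd | $n$ simple solitons | $(2I_j)^{-1}\log\lvert t\rvert$ |
| critical, $n$ even | $n/2$ pairs, each bound or of width $I_j^{-1}\log\log\lvert t\rvert$ | $I_j^{-1}\log\lvert t\rvert$ |

In particular, the cn wave carries a double-pole soliton that never splits exactly when $k>k_1$.

### 1.2 Outline

Section 2 writes the solution as a Lipschitz function on a compact set of modules. Section 3 classifies the critical points and derives the asymptotics. Section 4 discusses the results, and Appendix A collects the elliptic identities.

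## 2 The elliptic-localized solutions of arbitrary order

### 2.1 The Darboux–Bäcklund transformation

Let $(\phi_1,\phi_2)$ solve the Lax pair of [1] with $\lambda=i\kappa$. Put $\chi_\pm=\phi_1\pm i\phi_2$ and $\Psi=(\chi_+,\chi_-)^\top$. Then
$$\partial_x\chi_\pm=\kappa\chi_\mp\mp iu\chi_\pm . \tag{7}$$
With $V=-u^2-iu_x$, the Lax pair is equivalent, for $\kappa\neq 0$, to the following system for $\chi=\chi_+$:
$$\chi_{xx}=(\kappa^2+V)\chi,\qquad \chi_t=(2V-4\kappa^2)\chi_x-V_x\chi . \tag{8}$$
For $u=U_p$, the function (3) solves (8). We denote the corresponding vector by $\Psi(z)$. Conjugation of $(\phi_1,\phi_2)$ acts by $(\chi_+,\chi_-)\mapsto(\bar\chi_-,\bar\chi_+)$.

Let $n=\sum n_j$ and $\Pi(\kappa)=\prod(\kappa-\kappa_j)^{n_j}$. For a polynomial $A$, let $\bar A$ be the polynomial with conjugate coefficients. Consider the $\mathbb C[\kappa]$-submodules $M\subset\mathbb C[\kappa]^2$ of codimension $n$ such that $\kappa$ has characteristic polynomial $\Pi$ on the quotient. Call $M$ *real* if it is invariant under $(A,B)\mapsto(\bar B,\bar A)$. Let $\mathcal M$ be the set of real ones.

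In a local coordinate $w$ at $\kappa_j$, the local part of $M$ is an $n_j$-dimensional subspace of $(\mathbb C[w]/w^{n_j})^2$, invariant under multiplication by $w$. Thus $\mathcal M$ is a closed, hence compact, subset of a product of Grassmannians.

We declare the monomials orthonormal and measure distances by the norm of the difference of orthogonal projections. An invertible linear map multiplies distances by at most its condition number. The choice of $w$ therefore affects only constants.

Call a pair $(A,B)$ *graded* if $A$ is even and $B$ is odd. Its degree is that of $A+B$.

**Lemma 1.** A module $M\in\mathcal M$ contains no nonzero graded pair of degree less than $n$. It contains exactly one graded pair with $A+B=\kappa^n+P(M)\kappa^{n-1}+\cdots$. The function $P$ is Lipschitz on $\mathcal M$.

*Proof.* By the Smith normal form, the determinant of any two elements of $M$ is divisible by $\Pi$. Let $(A,B)\in M$ be graded of degree less than $n$. Then $A\bar A-B\bar B$ is even and divisible by $\Pi(\kappa)$. Since $\operatorname{Re}\kappa_j>0$, it is divisible by $\Pi(\kappa)\Pi(-\kappa)$. Its degree is less than $2n$, so it vanishes. On the imaginary axis it equals $|A|^2+|B|^2$, so $A=B=0$.

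The graded pairs of degree less than $n$ thus form a complement of $M$. This gives existence and uniqueness. Being complementary is an open condition, so $P$ is smooth on a neighborhood of the compact set $\mathcal M$. ∎

Fix $(x,t)$. By (7), a differential operator $\mathcal D$ in $x$ acts at this point as $\mathcal D\chi_+=A\chi_++B\chi_-$, with $(A,B)$ graded. This is a bijection between operators at the point and graded pairs, and it takes order to degree.

By induction, the coefficient of $\kappa^{m-1}$ in the polynomial $A+B$ of $\partial_x^m$ is $0$ for even $m$ and $-iU_p$ for odd $m$. Hence, if the pair of $\mathcal D=\partial_x^n-h\partial_x^{n-1}+\cdots$ lies in $M\in\mathcal M$, then
$$U_p+2\operatorname{Im}h=(-1)^nU_p-2\operatorname{Im}P(M). \tag{9}$$

For a real datum, let $M(x,t)\in\mathcal M$ consist of the pairs for which $(A,B)\big[\Psi(z)-c_j(z)\Psi(-z)\big]$ vanishes to order $n_j$ at each $z_j$.

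**Lemma 2.** The Wronskian $\tau$ has no real zeros, the function (4) solves (1), and
$$u=(-1)^nU_p-2\operatorname{Im}P(M(x,t)).$$

*Proof.* If $\tau=0$ at a point, a nonzero operator of order less than $n$ annihilates the functions in (4) there. Lemma 1 excludes this. The monic operator of order $n$ with these functions as its kernel has $h=\tau_x/\tau$, so (9) gives the formula for $u$.

Let $(A,B)$ be the pair of this operator, and put
$$\mathbf T=\begin{pmatrix}A&B\\ \bar B&\bar A\end{pmatrix}.$$
Its leading coefficient is constant and invertible, and its determinant is $\pm\Pi(\kappa)\Pi(-\kappa)$. At each root it annihilates, to full order, a solution of the Lax pair: the given one at $\kappa_j$, and its image under $\chi_-\mapsto-\chi_-$ at $-\kappa_j$.

By the generalized Darboux theorem [13, 14], such a matrix maps the Lax pair to one of the same form. Comparing the coefficients of $\kappa^n$ in the $x$-equation gives the new potential $(-1)^nU_p-2\operatorname{Im}P$. ∎

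### 2.2 The explicit expression of the reduced solutions

Near $z_j$, the matrix $W_j=\big(e^{-\Theta}\Psi(z),\,e^{\Theta}\Psi(-z)\big)$ is holomorphic in $z$, independent of $t$, and $L$-periodic in $\xi$. It is invertible because $I_j\ne0$. The change of coordinates $(X,Y)=(A,B)W_j$ therefore distorts distances by a factor bounded uniformly in $(\xi,t)$.

For a meromorphic germ $\varphi$ of order exactly $a-b$, define
$$\mathcal N(a,b)=\{(X,Y):\ w^a\mid X,\ w^b\mid Y\},$$
$$\mathcal N(a,b;\varphi,d)=\{(X,Y)\in\mathcal N(a,b):\ w^{a+d}\mid X-\varphi Y\}.$$
The second module has codimension $a+b+d$, and it equals the first when $d=0$. The local part of $M(x,t)$ at $z_j$ is
$$\mathcal N(0,0;f_j,n_j),\qquad f_j=c_je^{-2\Theta}. \tag{10}$$

**Lemma 3.** Let $a_j+b_j+d_j=n_j$, where the nonnegative integers $a_j,b_j,d_j$ agree at conjugate poles. Suppose that the module $\widehat M(x,t)$ with local parts $\mathcal N(a_j,b_j;\hat c_je^{-2\Theta},d_j)$ is real. Then $(-1)^nU_p-2\operatorname{Im}P(\widehat M)$ is the solution (4) on the wave $U_{p-Z}$, where $Z=\sum(a_j-b_j)z_j$. Its datum is real and has poles $z_j$, orders $d_j$, and germs
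$$\hat c_j(z)\prod_i\left[\frac{\theta(z+z_i)}{\theta(z-z_i)}\right]^{a_i-b_i}.$$

*Proof.* Identity (A.2) gives, for all complex $p$ and $z'$,
$$\big(\partial_x-\partial_x\log\psi_p(z')\big)\psi_p(z)=\frac{\theta(z-z')}{\theta(z)\theta(z')}\,\psi_{p-z'}(z).$$
Compose $a_j$ such steps with $z'=z_j$ and $b_j$ steps with $z'=-z_j$, for every $j$, updating $p$ each time. The coefficients are meromorphic in $\xi$, so by continuity we may work off a discrete set. The resulting monic operator $\mathcal D_0$ satisfies
$$\mathcal D_0\psi_p(z)=m(z)\psi_{p-Z}(z),\qquad \frac{m(-z)}{m(z)}=\prod_i\left[\frac{\theta(z+z_i)}{\theta(z-z_i)}\right]^{a_i-b_i}.$$
Here $m$ vanishes to order $a_j$ at $z_j$ and to order $b_j$ at $-z_j$.

The subleading coefficient of $\mathcal D_0$ is $-h_0$, where
$$h_0=I(\xi-p)-I(\xi-p+Z)+\sum_j(a_j-b_j)I(z_j).$$
Conjugation permutes the poles modulo $\Lambda$, so $Z-\bar Z\in\Lambda$. Formula (2) can be written as $U_p=-2\operatorname{Im}I(\xi-p)-\operatorname{Im}I(p-\bar p)$. The increments of $I$ along $\Lambda$ are additive, and therefore
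$$U_p+2\operatorname{Im}h_0=U_{p-Z}.$$

Next, $\partial_x+iU_p$ maps $\ker\mathcal D_0$ onto its complex conjugate. Hence $\bar{\mathcal D}_0(\partial_x+iU_p)$ is right divisible by $\mathcal D_0$. Comparing subleading coefficients gives
$$\bar{\mathcal D}_0(\partial_x+iU_p)=(\partial_x+iU_{p-Z})\mathcal D_0 .$$
So $\mathcal D_0$ commutes with conjugation of solutions of the Lax pair. It carries the real space of solutions annihilated by $\widehat M$ onto that of the new datum, which is therefore real.

Let $\mathcal D_1$ be the monic operator of the new datum. By the formulas for $m$, the pair of $\mathcal D_1\mathcal D_0$ lies in $\widehat M$. Subleading coefficients add under composition, so (9) finishes the proof. ∎

## 3 Asymptotic behaviors

### 3.1 The critical points of the velocity

*Proof of Theorem 1.* For a real constant $v$, put $G_v=\Omega-vI$. Then
$$G_v'=Q_v(\wp),\qquad Q_v(\wp)=12\wp^2-g_2-v\Big(\wp+\frac{2\zeta(L/2)}{L}\Big),$$
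where $g_2$ in this formula is the Weierstrass invariant. Thus $Q_v$ is a real quadratic. A point $z_*$ is critical with velocity $v$ exactly when
$$\operatorname{Re}G_v(z_*)=0,\qquad Q_v(\wp(z_*))=0 .$$
The function $\operatorname{Re}G_v$ is odd and $\Lambda$-periodic. It vanishes on the imaginary axis and at the half-periods.

**Rectangular lattices.** Let $\omega$ be the imaginary half-period. Up to sign and periods, the points with real $\wp$ and $\operatorname{Re}I\neq0$ lie on $S_1=(\omega,\omega+L/2)$ or $S_2=(0,L/2)$. The function $\wp$ is injective on $S_1\cup S_2$, and $Q_v(\wp)$ is the derivative of $\operatorname{Re}G_v$ along both segments.

By Rolle's theorem, $Q_v$ has a root in $\wp(S_1)$. Both its roots are then real, so a critical point $z_*$ must lie on $S_1$ or $S_2$.

If $z_*\in S_1$, Rolle's theorem gives a further root on each side of $z_*$. If $z_*\in S_2$, it gives a further root between $z_*$ and $L/2$, besides the one from $S_1$. In both cases $Q_v$ has three roots, which is impossible.

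**Rhombic lattices, non-real $\wp(z_*)$.** Rescale so that $\alpha=1$. The roots of $Q_v$ are now non-real, so $Q_v>0$ on $\mathbb R$. By symmetry we may assume that $z_*$ lies in the open rectangle
$$\mathcal R=(-2K,0)\times(0,2K').$$
The function $F=\operatorname{Re}G_v$ is harmonic in $\mathcal R$. The corners $0$ and $\omega=-2K+2iK'$ are lattice points, and $F(\omega-z)=-F(z)$. We determine the sign of $F$ near $\partial\mathcal R$.

- On the bottom side $F>0$, because $F(-2K)=0$ and $Q_v>0$. By symmetry $F<0$ on the top side.
- On the vertical sides $F=0$, and the horizontal derivative is $Q_v(\wp)>0$. So $F>0$ just inside the left side and $F<0$ just inside the right side. This also covers the corners $-2K$ and $2iK'$.
- Near $0$ we have $G_v=-4\tilde z^{-3}$ in a coordinate $\tilde z=z+O(z^3)$ that preserves both axes. So $\mathcal R$ contains one positive sector there, adjacent to the bottom side. By symmetry it contains one positive sector at $\omega$, adjacent to the left side.

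Thus all points of $\{F>0\}$ near $\partial\mathcal R$ lie in one component. By the maximum principle no component is relatively compact in $\mathcal R$, so $\{F>0\}$ is connected.

At $z_*$ both $F$ and its gradient vanish, so at least four sectors of alternating sign meet there. Join two positive sectors by an arc in $\{F>0\}$. This gives a Jordan curve through $z_*$ on which $F\ge0$ and which encloses a negative sector. That contradicts the minimum principle.

**Rhombic lattices, real $\wp(z_*)$.** We may take $z_*\in(-2K,0)$. On this interval $\Omega>0$, and $\rho=\wp-\wp(2K)$ increases from $0$ to $\infty$. By (A.3),
$$I'=\rho+\frac\beta4,\qquad \Omega'=12\rho^2+4(1-2k^2)\rho+\frac14,\qquad I(-2K)=\Omega(-2K)=0. \tag{11}$$

Since $G_v(-2K)=0$, Rolle's theorem shows that $G_v$ has at most two zeros on the interval, counted with multiplicity. So the function $v(z)$ takes each value at most twice, counted with multiplicity. This has three consequences:

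- Every critical point is a nondegenerate extremum, and $r=2$.
- An interval of continuity at whose right end $v\to+\infty$ contains no maximum, and hence at most one critical point.
- An interval of continuity at whose right end $v\to-\infty$ contains no minimum, and hence at most one critical point.

As $z\to0$ we have $v\to+\infty$. As $z\to-2K$ we have $v\to1/\beta$, or $v\to+\infty$ if $\beta=0$. For $\beta\ne0$,
$$v-\frac1\beta=\frac{G_{1/\beta}}{I},\qquad G_{1/\beta}'=\rho\Big(12\rho+\frac{\delta-1}{\beta}\Big).$$
Near $-2K$, the difference $v-1/\beta$ therefore has the sign of $\delta-1$, or the sign of $\beta$ when $\delta=1$.

If $\beta\ge0$, then $I>0$ on the whole interval. There is one critical point when $\delta<1$ and none otherwise.

If $\beta<0$, then $I$ has exactly one zero $z_0$. On $(z_0,0)$ the velocity tends to $+\infty$ at both ends, which gives one critical point. It tends to $-\infty$ as $z\uparrow z_0$, so $(-2K,z_0)$ contains a critical point exactly when $\delta>1$.

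The function $\beta(k)$ decreases from $1$ to $-1$, and $\beta(1/\sqrt2)>0$ by Legendre's relation. Let $k_0$ be its zero. Then $\delta$ decreases from $4$ to $0$ on $(0,1/\sqrt2)$, is negative on $(1/\sqrt2,k_0)$, and increases from $0$ to $4$ on $(k_0,1)$. This proves part 2.

For part 3, $I'$ vanishes on $(-2K,0)$ only if $\beta<0$, and then only at $\rho=-\beta/4$, where $I<0$. This point is critical exactly when $\Omega'=(3\beta^2-\delta+1)/4$ vanishes. Now
$$3\beta^2-\delta+1=(3\beta+1)\frac{2E}{K}-8(1-k^2)\beta .$$
This is positive at $k_2$. It is negative near $k=1$, because $(1-k^2)K\to0$. ∎

### 3.2 The splitting of one pole

The basic estimate comes from the Padé approximants of the exponential.

**Lemma 4.** Let $\mu+\nu=m-1$, $|T|\ge1$ and $y_0\ne0$. Put $y_1=(-1)^\nu\frac{\nu!}{\mu!}T^{\mu-\nu}y_0$. Then
$$\operatorname{dist}\Big(\mathcal N(0,0;y_0e^{Tw},m),\ \mathcal N(\mu,\nu;y_1w^{\mu-\nu},1)\Big)\le C_m\left(\frac1{|T|}+\frac{\mathbf 1_{\nu>0}}{|y_1||T|^2}+\frac{\mathbf 1_{\mu>0}|y_1|}{|T|^2}\right).$$

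*Proof.* The polynomials
$$R_{\mu\nu}(S)=\sum_{i=0}^{\mu}\binom{\mu}{i}(\mu+\nu-i)!\,S^i$$
satisfy $R_{\mu\nu}(S)-e^SR_{\nu\mu}(-S)=O(S^{\mu+\nu+1})$, see [17]. So the first module contains $\big(y_0R_{\mu\nu}(Tw),R_{\nu\mu}(-Tw)\big)$. After normalization, this vector is within $O(1/|T|)$ of
$$\frac{(y_1w^\mu,\,w^\nu)}{\sqrt{1+|y_1|^2}}. \tag{12}$$

If $\nu>0$, the indices $(\mu+1,\nu-1)$ give an element of the first module within $O(|T|^{-1}+|y_1|^{-1}|T|^{-2})$ of $(w^{\mu+1},0)$. If $\mu>0$, the indices $(\mu-1,\nu+1)$ give one within $O(|T|^{-1}+|y_1||T|^{-2})$ of $(0,w^{\nu+1})$. Multiplication by $w$ preserves the module and does not increase norms.

The vector (12), the vectors $(w^i,0)$ with $\mu<i<m$, and the vectors $(0,w^i)$ with $\nu<i<m$ form an orthonormal basis of the second module. We have approximated each of them in the first module, which has the same dimension. ∎

Fix a pole and drop the index $j$ from $n,d,r,g,f,c,v$ and the centers. Put $y=\xi-vt$. Then
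$$f=f_0\,H\,e^{tg},\qquad f_0=f(z_j),\qquad H=\frac{c(z)}{c(z_j)}e^{-2(I(z)-I(z_j))y},\qquad |f_0|=|c(z_j)|e^{-2I_jy}. \tag{13}$$
To the center $\xi_a$ we attach the module
$$\mathcal N_a=\mathcal N\big(a,b;\gamma(tg)^\ell f,d\big).$$

Since $d\le r$, we have $e^{tg}\equiv1 \pmod{w^d}$. Also $|t^\ell f_0|$ is a constant multiple of $e^{-2I_j(\xi-\xi_a)}$. Consequently,
$$\begin{aligned}\operatorname{dist}\big(\mathcal N_a,\mathcal N(a+d,b)\big)&\le C(1+|y|)e^{-2I_j|\xi-\xi_a|}&&(\xi\ge\xi_a),\\ \operatorname{dist}\big(\mathcal N_a,\mathcal N(a,b+d)\big)&\le C(1+|y|)e^{-2I_j|\xi-\xi_a|}&&(\xi\le\xi_a).\end{aligned} \tag{14}$$

**Proposition 1.** Let $\xi_a$ be the center of this pole nearest to $\xi$. Then, uniformly in $\xi\in\mathbb R$,
$$\operatorname{dist}\big(\mathcal N(0,0;f,n),\mathcal N_a\big)\le C|t|^{-d/r}\log^C|t|.$$
If $n=d$, the two modules coincide.

*Proof.* The case $n=d$ is immediate, so assume $n>d$.

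Let $y>C_0\log|t|$, with $C_0$ large. The Taylor coefficients of $f$ of order less than $n$ are $O\big((|t|+y)^{n-1}e^{-2I_jy}\big)=O(1/|t|)$. By this bound and (14), both modules are within $O(1/|t|)$ of $\mathcal N(n,0)$. For $y<-C_0\log|t|$, argue in the same way with $1/f$ and $\mathcal N(0,n)$.

Now let $|y|\le C_0\log|t|$. The map $(X,Y)\mapsto(HX,Y)$ has condition number $O(\log^C|t|)$. It takes $\mathcal N(0,0;f_0e^{tg},n)$ to $\mathcal N(0,0;f,n)$, and it takes $\mathcal N(a,b;\gamma(tg)^\ell f_0,d)$ to $\mathcal N_a$. Choose the coordinate $w$ so that $g=w^r$, and put $y_1=\gamma t^\ell f_0$. It suffices to prove
$$\operatorname{dist}\Big(\mathcal N(0,0;f_0e^{tw^r},n),\ \mathcal N(a,b;y_1w^{a-b},d)\Big)\le C|t|^{-d/r}. \tag{15}$$
Because $\xi_a$ is the nearest center,
$$|y_1|\le C|t|^{d/r}\ \text{ if }a>0,\qquad |y_1|^{-1}\le C|t|^{d/r}\ \text{ if }b>0. \tag{16}$$

For $r=1$, estimate (15) is Lemma 4 with $(\mu,\nu)=(a,b)$.

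By Theorem 1, the only other case is $r=2$. Separate the even and odd powers of $w$, and put $S=w^2$. The first module in (15) is the orthogonal sum
$$\mathcal N\big(0,0;f_0e^{tS},\lceil n/2\rceil\big)\ \oplus\ w\,\mathcal N\big(0,0;f_0e^{tS},\lfloor n/2\rfloor\big), \tag{17}$$
where both summands are formed in the variable $S$. Put $\mu=\lfloor a/2\rfloor$ and $\nu=\lfloor b/2\rfloor$.

If $n$ is even, Lemma 4 applies to both summands with these indices, with error $O(1/|t|)$. The two approximating modules add up to $\mathcal N(a,b;y_1w^{a-b},2)$.

If $n$ is odd, then $a$ and $b$ have the same parity. Apply Lemma 4 with indices $(\mu,\nu)$ to the summand in (17) of that parity. The error is $O(1/|t|)$.

The other summand has codimension $\mu'+\nu'$, where $\mu'=\lceil a/2\rceil$ and $\nu'=\lceil b/2\rceil$. We claim that it is within $O(|t|^{-1/2})$ of $\mathcal N(\mu',\nu')$.

- If $a>0$, apply Lemma 4 with indices $(\mu'-1,\nu')$. The parameter in the lemma is then a constant multiple of $y_1/t$. By (16) it is $O(|t|^{-1/2})$, and its reciprocal is $O(|t|^{3/2})$ when $\nu'>0$. The claim follows.
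- If $a=0$, use the indices $(0,\nu'-1)$. The parameter is a constant multiple of $ty_1$, whose reciprocal is $O(|t|^{-1/2})$. The claim follows again.

The two approximating modules add up to $\mathcal N(a,b;y_1w^{a-b},1)$, which proves (15). ∎

### 3.3 Asymptotic analysis on the whole line

*Proof of Theorem 2.* Define $\widehat M_q$ by its local parts. At $z_j$ take $\mathcal N_a$ if $\xi_{j,a}=\Xi_q$. If $z_j$ has no center on $\Xi_q$, take $\mathcal N(a_{jq},b_{jq})$.

This module is real. Indeed, conjugation maps the Bloch solutions $\Psi(\pm z)$ to multiples of $\Psi(\pm\bar z)$. Conjugate poles have the same $n_j,r_j,v_j,I_j$, and hence the same centers. Their functions $g_j$ are exchanged by conjugation. Multiplying $c_j$ by $\gamma(tg_j)^\ell$, with $t$ a real parameter, therefore preserves the reality condition. By Lemma 3, the datum of $u_q$ is real and
$$u_q=(-1)^nU_p-2\operatorname{Im}P(\widehat M_q).$$
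By Lemmas 1 and 2, it remains to bound the distance from (10) to the local part of $\widehat M_q$ for $\xi\in J_q$.

Let $\xi_{j,a}$ be the center of $z_j$ nearest to $\xi$. If $n_j>d_j$, two consecutive centers of $z_j$ show that $\varepsilon\ge|t|^{-d_j/r_j}$. We also have $\log|t|\le C|\log\varepsilon|$. By Proposition 1, (10) is within $C\varepsilon|\log\varepsilon|^C$ of $\mathcal N_a$.

If $z_j$ has a center on $\Xi_q$, that center is the nearest one, and we are done. Otherwise $\xi$ and $\Xi_q$ lie on the same side of every center of $z_j$, and
$$|\xi-\xi_{j,a}|\ge\tfrac12|\Xi_q-\xi_{j,a}|.$$
Since $|y|\le|\xi-\xi_{j,a}|+C\log|t|$, estimate (14) places $\mathcal N_a$ within $C\varepsilon|\log\varepsilon|$ of $\mathcal N(a_{jq},b_{jq})$.

If $Q=1$, then $a=b=\ell=0$ for every pole, so $u_1=u$. ∎

*Proof of Theorem 3.* Work on the wave $U_{p-Z_q}$ with $w=z-z_j$. The module of $u_q$ is $\mathcal N(0,0;f_0e^{T_1w},2)$, where
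$$|f_0|\asymp e^{-2I_j\Delta},\qquad T_1=-2I'(z_j)(\xi-v_jt)+O(1)=T+O(1+|\Delta|).$$
Here $T$ is real, because $\wp(z_j)$ is real.

In case 2 we have $T=0$. The module is then within $C(1+|\Delta|)e^{-2I_j|\Delta|}$ of $\mathcal N(2,0)$ for $\Delta\ge0$, and of $\mathcal N(0,2)$ for $\Delta\le0$. Lemmas 1 and 3 give the assertion.

In case 1 we compare the module with
$$\mathcal N(1,0;Twf_0,1)\quad(\Delta\ge0),\qquad \mathcal N\big(0,1;-f_0/(Tw),1\big)\quad(\Delta\le0).$$
By Lemma 3, these are the modules of $u_q^+$ and $u_q^-$.

For $|\Delta|\le C_0\log\log|t|$, Lemma 4 with $m=2$ gives these modules with $T_1$ in place of $T$, up to $O(1/\log|t|)$. Replacing $T_1$ by $T$ costs $O(|T_1/T-1|)=O(\log\log|t|/\log|t|)$.

For larger $|\Delta|$, with $C_0$ large, the modules being compared are both within $O(1/\log|t|)$ of $\mathcal N(2,0)$ or of $\mathcal N(0,2)$. Lemma 1 completes the estimate. The positions follow from $|T|^{\pm1}|f_0|\asymp1$. ∎

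### 3.4 Elastic collisions and the intermediate regions

**Corollary 1.**

1. The trajectories for $t\to+\infty$ and $t\to-\infty$ carry the same poles with the same orders. At equal $|t|$, the outgoing and incoming germs satisfy
$$\frac{c_{jq}^{\rm out}}{c_{jq}^{\rm in}}=(-1)^\ell\prod_{i:\,v_i\ne v_j}\left[\frac{\theta(z+z_i)}{\theta(z-z_i)}\right]^{2n_i\operatorname{sgn}(v_j-v_i)} .$$
2. Fix $\eta>0$. Uniformly at points whose distance from every trajectory is at least $\eta\log|t|$, we have $u=U_{p-Z}+o(1)$. Here $Z=\sum(a_j-b_j)z_j$, where $a_j$ and $b_j$ are $d_j$ times the numbers of centers of $z_j$ to the left and right of the point.

*Proof.* A trajectory is determined by the pair $(v_j,\ell/I_j)$. Changing the sign of $t$ reverses the order of trajectories with different velocities and preserves the order of the others. Part 1 now follows from (6). Part 2 follows from Proposition 1, estimate (14), and Lemmas 1 and 3, the last with all orders $d_j$ equal to zero. ∎

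## 4 Conclusion and discussion

Theorems 1 and 2 determine the long-time behavior of all solutions (4) on all elliptic traveling waves of (1). Simple poles with distinct velocities on the cn and dn waves form the case treated in [1].

The critical laws are caused by the background. On the vanishing background, $I=\kappa$ and $\Omega=4\kappa^3$, so
$$\frac{d\Omega}{d\kappa}-v=8(\operatorname{Re}\kappa)^2+24i\operatorname{Re}\kappa\operatorname{Im}\kappa\ne0 .$$
Only the regular law can occur there. On the cn wave with $k>k_1$ all three laws occur. At a modulus as in Theorem 1(3), a pole of order $2m$ at the exceptional critical point splits into $m$ pairs, all of which stay bound.

As in the asymptotic theorems of [1], poles on the Lax spectrum are excluded. We make no claim about stability under general perturbations.

## Appendix A. Properties of the elliptic functions

The standard formulas used here are in [18].

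**Periodicity.** The function $\theta$ is odd, with $\theta'(0)=1$ and $\theta(z+L)=-\theta(z)$. By Legendre's relation, $I(z+\omega)-I(z)$ is an imaginary constant, additive in $\omega\in\Lambda$. Hence $\operatorname{Re}I$ is odd and periodic, and it vanishes at the half-periods and on $i\mathbb R$.

The set $\wp(i\mathbb R)$ is a left half-line containing $e_0$. So $\operatorname{Re}I(z)\ne0$ implies $\wp'(z)\ne0$ and $\wp(z)-e_0\notin(-\infty,0]$. In particular $\operatorname{Re}\kappa_j>0$, and $z$ and $\kappa$ are equivalent local coordinates.

**The waves.** Near $p$,
$$U_p=-\frac{i}{\xi-p}-ie_0(\xi-p)+\cdots,$$
and the conjugate expansion holds near $\bar p$. So $U_p''+2U_p^3+6e_0U_p$ has no poles and is constant. This shows that (2) solves (1).

Conversely, an elliptic traveling wave satisfies $U'^2=-U^4+sU^2+C_1U+C_2$. It has two simple poles per period cell, with residues $\mp i$ and no constant Laurent terms. Reality exchanges the two poles, so $U=U_p$. The cn and dn waves have $p=iK'/\alpha$.

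**The Bloch solutions.** The addition theorem for $\zeta$ gives
$$-U_p^2-iU_p'=2\wp(\xi-p)+e_0 . \tag{A.1}$$
Thus the first equation in (8) is Lamé's equation, and (3) is Hermite's solution. The second equation follows from
$$\partial_x\log\psi_p(z)=\frac{\wp'(\xi-p)-\wp'(z)}{2\big(\wp(\xi-p)-\wp(z)\big)} .$$

Comparing the poles and residues in $X$, and the values at $X=0$, gives
$$I(z)-I(X+z)-I(z')+I(X+z')=\frac{\theta(X)\,\theta(X+z+z')\,\theta(z-z')}{\theta(X+z)\,\theta(X+z')\,\theta(z)\,\theta(z')}. \tag{A.2}$$

**The rhombic lattice.** For $\alpha=1$,
$$\rho=\wp(z)-\frac{1-2k^2}{6}=\frac{1+\operatorname{cn}z}{4(1-\operatorname{cn}z)},\qquad \rho'^2=4\rho^3+2(1-2k^2)\rho^2+\frac\rho4 . \tag{A.3}$$
We have $4\rho=2\operatorname{ns}^2z-1-2(\operatorname{ds}z)'$. So the mean of $\rho$ on a horizontal line avoiding the poles is $-\beta/4$. The function $I'-\rho$ is constant, and $I'$ has mean zero because $I$ is $L$-periodic. This gives (11).
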